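\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\calX}{\mathcal X}
\newcommand{\rmr}{\mathrm r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title[Universality of Ulrich ideals]{The universality of Ulrich ideals in numerical semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

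\begin{abstract}
Every affine scheme of finite type over $\Z$, multiplied by a torus and an affine space, parametrizes all the Ulrich ideals of some numerical semigroup ring $k[[H]]$. One semigroup $H$ serves for all fields $k$ of characteristic other than $2,3,5$. Deciding whether a Gorenstein ring $k[[H]]$ has an Ulrich ideal is NP-hard, and for $k=\Q$ it is at least as hard as Hilbert's tenth problem over $\Q$. For two-generated semigroups, Ulrich ideals are related to torsion points on elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out what the set of Ulrich ideals in a one-dimensional Cohen-Macaulay local ring can look like. Already for numerical semigroup rings, it turns out to be as general as the solution set of a system of polynomial equations with integer coefficients.

Ulrich ideals were introduced by Goto, Ozeki, Takahashi, Watanabe, and Yoshida \cite{GOTWY}, as an extension of Lipman's stable maximal ideals \cite{L}. We recall the definition in dimension one, the only case we need.

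\begin{definition}[\cite{GOTWY}]
Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring. An $\m$-primary ideal $I$ with a principal reduction $(a)$ is called an {\em Ulrich ideal} if $I\ne(a)$, $I^2=aI$, and $I/I^2$ is free over $R/I$. The set of Ulrich ideals of $R$ is denoted by $\calX_R$.
\end{definition}

Goto, Isobe, and Kumashiro \cite{GIK} singled out two questions in dimension one: the structure of chains of Ulrich ideals, and their ubiquity. They answered the first, by showing that the chains above an Ulrich ideal $I$ come from factorizations of the reductions of $I$. Their theorem starts from a given Ulrich ideal, and so it leaves open which rings have one. Endo and Goto later posed the second question in the following concrete form.

\begin{prob}[{\cite[Problem 1.1]{EG}}]\label{problem}
For a numerical semigroup $H$ and a field $k$, determine $\calX_{k[[H]]}$.
\end{prob}

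They solved it for two-generated ideals in multiplicity at most three, for $H=\langle4,13\rangle$, and for non-symmetric three-generated $H$. Endo, Goto, Iai, and Matsuoka \cite{EGIM} solved it for $\langle5,11\rangle$ and $\langle5,6,9\rangle$. In the last two rings the Ulrich ideals fall into families parametrized by products of copies of $k$ and $k^\times$. The shape of the list may depend on the characteristic, but its non-emptiness does not. One might therefore hope for similar lists in general, or at least for a numerical criterion on $H$ for the existence of Ulrich ideals. Our main results show that this cannot be expected.

\begin{thm}\label{main}
Let $V$ be an affine scheme of finite type over $\Z$. From equations for $V$ one can construct a numerical semigroup $H$ and integers $p,q\ge0$ such that there is a bijection
$$V(k)\times(k^\times)^p\times k^q\ \longrightarrow\ \calX_{k[[H]]}$$
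for every field $k$ with $\ch k\ne2,3,5$.

These bijections come from one algebraic family. Namely, there are two power series in $t$, whose coefficients are regular functions on $V\times\mathbb G_m^p\times\mathbb A^q$ over $\Z[1/6]$, and whose values at a point generate the corresponding ideal of $k[[H]]\subseteq k[[t]]$.
\end{thm}

This is a universality theorem in the spirit of Mn\"ev \cite{Mn} and Vakil \cite{V}. Note that it describes the whole of $\calX_{k[[H]]}$, and that the ring is defined by monomials, with no coefficients in which $V$ could be stored. The same phenomenon occurs in Gorenstein rings.

\begin{thm}\label{gor}
With $V$ and $H$ as in Theorem \ref{main}, one can also construct a symmetric numerical semigroup $H'$ with the following property. For every field $k$ with $\ch k\ne2,3,5$, there is a surjection $\calX_{k[[H']]}\to\calX_{k[[H]]}$, each fiber of which is parametrized by a finite-dimensional $k$-vector space. In particular,
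$$k[[H']]\ \text{has an Ulrich ideal}\iff V(k)\ne\emptyset.$$
\end{thm}

\begin{cor}\label{hard}
Fix a field $k$ with $\ch k\neq 2,3,5$. Consider the problem of deciding, from the list of gaps of a symmetric numerical semigroup $H$, whether $k[[H]]$ has an Ulrich ideal.
\begin{enumerate}[{\rm (1)}]
\item This problem is NP-hard.
\item For $k=\Q$, an algorithm for it would decide whether a polynomial with integer coefficients has a rational zero.
\end{enumerate}
\end{cor}

Hilbert's tenth problem over $\Q$ has been answered negatively in the recent preprints \cite{O,BB}. Combined with that result, Assertion (2) says that {\em the existence of Ulrich ideals in the Gorenstein rings $\Q[[H]]$ is undecidable}. Nothing else in this paper depends on those preprints.

The semigroups in these theorems have many generators. Arithmetic, however, enters Problem \ref{problem} even for plane curves. When $\ch k\ne2$, completing the square shows that a two-generated Ulrich ideal of $R=k[[H]]$ has generators $a,b$ with $b^2\in a^2R$. One may ask which orders of $a$ and $b$ occur.

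\begin{thm}\label{mazur}
Let $n\ge3$ and $R=\Q[[t^{2n},t^{2n+1}]]$. Then $R$ has an Ulrich ideal $(a,b)$ with
$$b^2\in a^2R,\qquad \ord_ta=2n(n-2),\qquad \ord_tb=2n^2$$
if and only if $n$ is divisible by $2$, $3$, $5$, or $7$.
\end{thm}

These four primes are those of Mazur's theorem \cite{Ma} on torsion points of elliptic curves over $\Q$.

The paper is arranged as follows. Section 2 extends Isobe's description \cite{I} of Ulrich ideals in hypersurfaces to hypersurface sections of certain singular rings. In Section 3 we use it to classify the two-generated Ulrich ideals in cubic extensions of semigroup rings. Section 4 encodes arbitrary equations in this classification and proves Theorem \ref{main}. Symmetric semigroups are treated in Section 5, and two-generated ones in Section 6.

For a local ring $A$, we write $\m_A$ for its maximal ideal and $\rmr(A)$ for its Cohen-Macaulay type. Length and minimal number of generators are denoted by $\ell$ and $\mu$. For a power series $U$ in one variable, $U_j$ is its coefficient in degree $j$. We set $\N=\{0,1,2,\dots\}$, and $c\Gamma=\{cj\mid j\in\Gamma\}$ for $\Gamma\subseteq\Z$.

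\section{Preliminaries}

We first collect the known facts which will be used.

\begin{thm}\label{known}
Let $R$ be a one-dimensional Cohen-Macaulay local ring. Let $I$ be an $\m_R$-primary ideal, and let $a\in I$ satisfy $I^2=aI$ and $I\ne(a)$.
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite[Lemma 2.3]{GOTWY})} $I\in\calX_R$ if and only if $I/(a)$ is free over $R/I$. The rank is then $\mu(I)-1$, so that $\ell(R/(a))=\mu(I)\,\ell(R/I)$.
\item {\rm(\cite{GTT}; see \cite[Theorem 1.2]{GIK})} If $I\in\calX_R$, then $\rmr(R)=(\mu(I)-1)\,\rmr(R/I)$. In particular, $\mu(I)=2$ if $R$ is Gorenstein.
\item {\rm(\cite[Corollary 2.12]{GTT}; see \cite[Theorem 5.4]{GIK})} Let $K$ be a fractional canonical ideal with $R\subseteq K\subseteq\overline R$. If $I\in\calX_R$ and $\mu(I)>2$, then $R:R[K]\subseteq I$.
\end{enumerate}
\end{thm}

For the rest of this section, $T$ is a one-dimensional Cohen-Macaulay local ring and $P=T[[y]]$. We take a non-zerodivisor $F\in\m_P$ and set $R=P/(F)$.

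\begin{lemma}[{\cite[Proposition 3.1]{I}}]\label{easy}
Let $a,b$ be a system of parameters of $P$. If $b^2-ac=\varepsilon F$ with $c\in(a,b)$ and $\varepsilon\in P^\times$, then $I=(a,b)R$ is an Ulrich ideal.
\end{lemma}

\begin{proof}
We have $I^2=aI$, and $I/aR=(a,b)/(a,b^2)\cong P/(a,b)=R/I$.
\end{proof}

The converse holds when $P$ is regular (\cite[Theorem 3.2]{I}). We need it for rings $T$ of large embedding dimension.

\begin{definition}
The ring $T$ satisfies {\em Condition} (L) if it has a parameter $x$ such that $C=T/(x)$ is a field or satisfies $\ell(C)>2\ell(\m_C^2)+2$.
\end{definition}

The length count which ends the next proof is of the kind used by Gasharov and Peeva \cite{GP} to bound Betti numbers from below.

\begin{prop}\label{lift}
Assume that $T$ satisfies Condition {\rm(L)}. Let $a,b\in P$ be such that $I=(a,b)R$ is an Ulrich ideal with $I^2=aI$. Write $b^2-ac=\varepsilon F$, in any way, with $c\in(a,b)$ and $\varepsilon\in P$. Then $\varepsilon$ is a unit. Hence the preimage of $I$ in $P$ is the parameter ideal $J=(a,b)$, and $F\in J^2\setminus\m_PJ^2$.
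\end{prop}

\begin{proof}
Let $\Phi=\left(\begin{smallmatrix}-b&-c\\ a&b\end{smallmatrix}\right)$, so that $\Phi^2$ is the scalar matrix $\varepsilon F$. We first check that $\Ker\Phi=\Img\Phi$ on $R^2$. Suppose $az_1+bz_2=0$ in $R$. Since $b$ is a basis of the $R/I$-module $I/aR$, we can write $z_2=az_1'+bz_2'$. Cancelling $a$ gives $z_1=-bz_1'-cz_2'$, as required.

Define an endomorphism of $P^2\oplus P^2$ by
$$\Psi(v,w)=(\Phi v-Fw,\ \varepsilon v-\Phi w).$$
Then $\Psi^2=0$. If $\Psi(v,w)=0$, the previous paragraph gives $v=\Phi v'-Fw'$ for some $v',w'\in P^2$. Then $Fw=\Phi v=F(\varepsilon v'-\Phi w')$, so $(v,w)=\Psi(v',w')$. Thus the doubly infinite complex
$$\cdots\xrightarrow{\Psi}P^4\xrightarrow{\Psi}P^4\xrightarrow{\Psi}\cdots$$
is exact. It stays exact modulo the regular sequence $x,y$. Therefore the image $N$ of $\Psi$ on $C^4$ has length $2\ell(C)$.

Suppose that $\varepsilon\in\m_P$. Then $N\subseteq\m_CC^4$, so $C$ is not a field, and
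$$2\ell(C)=\mu(N)+\ell(\m_CN)\le4+4\ell(\m_C^2).$$
This contradicts Condition (L). So $\varepsilon$ is a unit and $F\in J^2$, whence $P/J=R/I$. Finally, $a,b$ is a regular sequence, so $a^2,ab,b^2$ generate $J^2$ minimally. Hence $b^2-ac\notin\m_PJ^2$.
\end{proof}

\section{Ulrich ideals in cubic extensions of semigroup rings}\label{cubic}

Throughout this section, $k$ is a field with $\ch k\ne2,3$. Let $\Gamma$ be a numerical semigroup such that $T=k[[\Gamma]]\subseteq k[[s]]$ satisfies Condition (L). Choose $n\in\Gamma$ prime to $3$, and put
$$H=3\Gamma+n\N,\qquad R=k[[H]]\subseteq k[[t]],\qquad s=t^3,\qquad y=t^n.$$
The elements $1,y,y^2$ form a $T$-basis of $R$. Hence $R=P/(F)$ with $P=T[[y]]$ and $F=y^3-s^n$. Orders in this section are taken with respect to $s$.

\begin{thm}\label{class}
Every two-generated Ulrich ideal of $R$ has the form $I=(y-u,b)$ with $u,b\in\m_T$. An ideal of this form is an Ulrich ideal if and only if
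\begin{equation}\label{ub}
u^2\in bT\qquad\text{and}\qquad u^3-s^n\in b^2T^\times.
\end{equation}
In that case $I\cap T=bT$.
\end{thm}

\begin{proof}
For $u\in\m_T$ and $a=y-u$, we have $P=T[[a]]$ and
\begin{equation}\label{taylor}
F=(u^3-s^n)+3u^2a+(3u+a)a^2.
\end{equation}
Since $3\nmid n$, the element $u^3-s^n$ is non-zero, of order $\min\{3\ord u,n\}$. If \eqref{ub} holds, then $b\ne0$, and \eqref{taylor} and Lemma \ref{easy} show that $(a,b)R$ is an Ulrich ideal. Since $F\in(a,b)P$, this ideal meets $T$ in $bT$.

Now let $I$ be a two-generated Ulrich ideal, with preimage $J$ in $P$. By Proposition \ref{lift}, $\mu(J)=2$ and $F\in J^2\setminus\m_PJ^2$. The image of $J$ in $P/\m_TP=k[[y]]$ is a proper ideal whose square contains $y^3$, so it is $(y)$. By Weierstrass preparation, $y-u\in J$ for some $u\in\m_T$. This element is a minimal generator of $J$. Dividing a second generator by it, we get $J=(y-u,b)$ with $b\in\m_T$.

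Finally, take any expression $I=(y-u,b)R$ with $u,b\in\m_T$, and set $a=y-u$. Since $F\in J^2$, Nakayama's lemma gives $J=(a,b)$. Thus $J^2=b^2T\oplus bTa\oplus Pa^2$. By \eqref{taylor},
$$u^3-s^n=\varepsilon b^2\qquad\text{and}\qquad 3u^2=xb$$
with $\varepsilon,x\in T$. One of $\varepsilon,x$ is a unit, because $F\notin\m_PJ^2$. If $x$ were a unit, then $u\ne0$ and $4\ord u=2\ord b\le3\ord u$, which is absurd. So $\varepsilon$ is a unit.
\end{proof}

We next put these ideals into a normal form. Let $m$ be the least positive element of $\Gamma$, and assume from now on that
\begin{equation}\label{hyp}
n=6m+\delta\ \text{ with }\delta>0,\qquad n/2\notin\Gamma,\qquad \Gamma\cap(m,n/6)=\emptyset.
\end{equation}
For $\lambda\in k^\times$ and $U\in1+sk[[s]]$, set
$$\gamma=\lambda^{-3},\qquad\eta=\gamma s^\delta,\qquad B=(U^3-\eta)^{1/2},\qquad X=U^2/B,$$
where the square root has constant term $1$. We call $(\lambda,U)$ {\em admissible} if
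\begin{enumerate}
\item[(A1)] $s^mX$, $s^{2m}U$, and $s^{3m}B$ belong to $T$, and
\item[(A2)] $U_j=0$ for all $j\in m+\Gamma$.
\end{enumerate}

\begin{cor}\label{normal}
The map $(\lambda,U)\mapsto(y-\lambda s^{2m}U,\ s^{3m}B)$ is a bijection from the admissible pairs onto the two-generated Ulrich ideals of $R$.
\end{cor}

\begin{proof}
For an admissible pair, put $u=\lambda s^{2m}U$ and $b=s^{3m}B$. Then $u^2=b\cdot\lambda^2s^mX$ and $u^3-s^n=\lambda^3b^2$, so \eqref{ub} holds.

Conversely, let $I=(y-u,b)$ satisfy \eqref{ub}. Since $n/2\notin\Gamma$, we have $2\ord b=3\ord u<n$. Hence $e=\ord(u^2/b)\in\Gamma$ satisfies $\ord u=2e$, $\ord b=3e$, and $0<6e<n$. By \eqref{hyp}, $e=m$.

The ideal $I$ determines $bT$, and it determines $u$ exactly modulo $bT$. The orders of the non-zero elements of $bT$ form the set $3m+\Gamma$. So there is a unique choice of $u$ having no term with exponent in $3m+\Gamma$. By Theorem \ref{class}, this choice also satisfies \eqref{ub}. Write it as $u=\lambda s^{2m}U$. Then (A2) holds.

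By \eqref{ub}, the square of $b/(s^{3m}B)$ lies in $T^\times$. Elements of $1+\m_T$ have square roots in $T$, so $b/(s^{3m}B)$ itself lies in $T^\times$. We may thus take $b=s^{3m}B$, and (A1) follows.
\end{proof}

It will be convenient to use $X$ as the unknown. The series $z\mapsto z(1-z)^3$ is invertible under composition. Hence the equation $W^3(1-W)=z$ has a unique solution with constant term $1$, namely
$$W(z)=1-z-3z^2-15z^3-\cdots\in\Z[[z]].$$

\begin{lemma}\label{expand}
For fixed $\lambda$, the map $U\mapsto X$ is a bijection of $1+sk[[s]]$ onto itself, with inverse $U=X^2\,W(\eta X^{-6})$. It has the following properties.
\begin{enumerate}[{\rm (1)}]
\item For $j\ge1$, $U_j-2X_j$ is a polynomial over $\Z$ in $\gamma,X_1,\dots,X_{j-1}$.
\item Write $X=1+\xi$ and expand $U$ as a power series in $\xi$ and $\eta$. Its homogeneous part of degree three is $-5\eta\,(2\xi^2-6\eta\xi+3\eta^2)$.
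\end{enumerate}
\end{lemma}

\begin{proof}
For $U,X\in1+sk[[s]]$, the relation $X=U^2/B$ is equivalent to $U^4/X^2=U^3-\eta$. With $W=U/X^2$, this reads $W^3(1-W)=\eta X^{-6}$. Hence
$$U=X^2-\eta X^{-4}-3\eta^2X^{-10}-15\eta^3X^{-16}-\cdots.$$
Assertion (1) follows because $\ord\eta>0$. The part of degree three is $-10\eta\xi^2+30\eta^2\xi-15\eta^3$, which gives (2).
\end{proof}

\section{Semigroups attached to systems of equations}\label{encode}

By (A1), the gaps of $\Gamma$ just above $m$ restrict the support of $\xi$. The gaps just above $2m$ force chosen coefficients of $U$ to vanish. We now show that conditions of these two kinds, applied to the expression in Lemma \ref{expand} (2), can express any system of equations.

Fix an affine scheme $V$ of finite type over $\Z$. Each parametrization in this section will be given, in both directions, by regular functions over $\Z[1/6]$ which do not depend on $k$. We write $[\tau^j]A$ for the coefficient of $\tau^j$ in a Laurent polynomial $A$.

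\begin{lemma}\label{rows}
One can construct
\begin{enumerate}[{\rm (i)}]
\item finite sets $S_1,\dots,S_M\subset\Z$, each having $0$ as its least or greatest element, and
\item a finite set $\mathcal E$ of triples $(i,i',j)$ with $i\ne i'$ and $j\in S_i+S_{i'}$,
\end{enumerate}
with the following property. For every field $k$, the set $V(k)\times(k^\times)^{M+1}$ parametrizes the tuples $(A_1,\dots,A_M)$ in $k[\tau^{\pm1}]$ such that $A_i$ is supported in $S_i$, has non-zero constant term, and
$$[\tau^j]A_iA_{i'}=0\qquad\text{for all }(i,i',j)\in\mathcal E.$$
\end{lemma}

\begin{proof}
Such equations are homogeneous in each $A_i$. It therefore suffices to arrange that the solutions with all constant terms equal to $1$ correspond to $V(k)\times k^\times$.

After introducing new variables for products, we may assume that $V\subseteq\mathbb A^r_\Z$ is defined by equations of degree at most two. Homogenize them to quadratic forms in $z_0,\dots,z_r$. The common zeros of these forms with $z_0\ne0$ correspond to $V(k)\times k^\times$.

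Begin with the polynomials $Z_a=1+z_a\tau$ $(0\le a\le r)$ and $Z'=1+z'\tau^{-1}$, and impose
$$[\tau^0]Z_0Z'=1+z_0z'=0.$$
This forces $z_0\ne0$ and determines $z'$.

Each of our quadratic forms $Q$ is a sum of terms $\pm z_az_b$, with repetitions allowed. List these pairs of variables, separated by zeros, and insert extra zeros where needed to adjust the signs. This gives an expression
$$Q=\sum_{\nu=0}^{h-1}(-1)^\nu l_\nu l_{\nu+1},\qquad l_\nu\in\{0,z_0,\dots,z_r\},\quad h\ge2.$$
For each $Q$, introduce new polynomials $C_\nu=1+c_\nu\tau+w_\nu\tau^2$ $(0\le\nu\le h)$. Here we omit the term $c_\nu\tau$ if $l_\nu=0$, and we omit the term $w_\nu\tau^2$ if $\nu=0$ or $\nu=h$. Impose
\begin{align*}
[\tau]\,Z_aC_\nu&=z_a+c_\nu=0&&\text{whenever }l_\nu=z_a,\\
[\tau^2]\,C_\nu C_{\nu+1}&=w_\nu+c_\nu c_{\nu+1}+w_{\nu+1}=0&&\text{for }0\le\nu<h.
\end{align*}
The first equations say that $c_\nu=-l_\nu$. The second determine $w_1,\dots,w_{h-1}$ and leave exactly one condition, their alternating sum, which is $Q=0$. We take for $A_1,\dots,A_M$ all the polynomials introduced.
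\end{proof}

The next step packs $A_1,\dots,A_M$ into one polynomial $\xi$. The term $3\eta^2$ is used to force their constant terms to be non-zero.

\begin{prop}\label{exponents}
One can construct positive integers $L,\delta$ with $\delta\equiv1\pmod 6$, and non-empty finite sets $D,\Sigma\subset\Z$ with
$$D\cup\{\delta\}\subset(0.9L,\,1.1L),\qquad\Sigma\subset(1.8L,\,2.2L),$$
which have the following property. Let $\ch k\ne2,3$ and $\gamma\in k^\times$. Then $V(k)\times(k^\times)^{M+1}$ parametrizes the polynomials $\xi=\sum_{d\in D}\xi_ds^d\in k[s]$ such that
\begin{equation}\label{quad}
[s^\sigma]\,(2\xi^2-6\gamma s^\delta\xi+3\gamma^2s^{2\delta})=0\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
\end{prop}

\begin{proof}
We first take exponents in the free abelian group $\Lambda$ with basis $f_0,\dots,f_M,\theta$, with $f_0$ in the role of $\delta$. Put $g_i=2f_{i-1}-f_i$ for $1\le i\le M$, and
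\begin{align*}
\widetilde D&=\{f_i+j\theta\mid1\le i\le M,\ j\in S_i\}\cup\{g_1,\dots,g_M\},\\
\widetilde\Sigma&=\{f_i+f_{i'}+j\theta\mid(i,i',j)\in\mathcal E\}\cup\{2f_0,\dots,2f_{M-1}\}.
\end{align*}
Let $D'=\widetilde D\cup\{f_0\}$. Then $\widetilde\Sigma\subseteq D'+D'$.

We determine the ways in which an element of $\widetilde\Sigma$ is a sum of two elements of $D'$. Its $f$-coordinates are non-negative. This excludes the sums $g_i+g_{i'}$ and $g_i+f_0$. A sum $g_i+(f_{i'}+j\theta)$ is possible only for $i'=i$. It is then $2f_{i-1}+j\theta$, so $j=0$. No sum $f_0+(f_i+j\theta)$ with $i\ge1$ lies in $\widetilde\Sigma$. Finally, $(f_i+j\theta)+(f_i+j'\theta)$ lies in $\widetilde\Sigma$ only if $j=j'=0$, since $0$ is an extreme element of $S_i$.

Let $\xi=\sum_{d\in\widetilde D}\xi_ds^d\in k[\Lambda]$, and put $A_i=\sum_{j\in S_i}\xi_{f_i+j\theta}\tau^j$. By the preceding paragraph, the equations \eqref{quad} for $\sigma\in\widetilde\Sigma$ are exactly
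\begin{align*}
4\,[\tau^j]A_iA_{i'}&=0&&((i,i',j)\in\mathcal E),\\
4\xi_{g_1}\xi_{f_1}+3\gamma^2&=0,\\
4\xi_{g_i}\xi_{f_i}+2\xi_{f_{i-1}}^2&=0&&(2\le i\le M).
\end{align*}
The last two lines force the constant terms $\xi_{f_1},\dots,\xi_{f_M}$ to be non-zero, and they determine the $\xi_{g_i}$. By Lemma \ref{rows}, the solutions are parametrized by $V(k)\times(k^\times)^{M+1}$.

It remains to pass from $\Lambda$ to $\Z$. There is a homomorphism $\pi_0:\Lambda\to\Z$ which is injective on $D'+D'$ and takes values in $[0,|D'|^4]$ on the basis. Indeed, choose these values one at a time. Each non-zero difference of elements of $D'+D'$ forbids at most one value for the last basis element occurring in it.

Choose $L>10\max_{d\in D'}|\pi_0(d)|$ with $\pi_0(f_0)+L\equiv1\pmod6$. Define $\pi:\Lambda\to\Z$ by $\pi(f_i)=\pi_0(f_i)+L$ and $\pi(\theta)=\pi_0(\theta)$. Then $\pi=\pi_0+L$ on $D'$, so $\pi$ is again injective on $D'+D'$. Hence $D=\pi(\widetilde D)$, $\Sigma=\pi(\widetilde\Sigma)$, and $\delta=\pi(f_0)$ give the same equations, and they lie in the stated intervals.
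\end{proof}

We can now define the semigroup. Put
$$E=\delta+\Sigma\subset(2.7L,\,3.3L),\qquad m=100L,\qquad n=6m+\delta,$$
$$\Gamma=\{0,m\}\cup(m+D)\cup\{2m+j\mid j\in\N\setminus E\}.$$
The set $\Gamma$ contains all integers $\ge204L$. A sum of two positive elements of $\Gamma$ either lies in $[2m,2m+2.2L)$ or is at least $3m$. Hence $\Gamma$ is a numerical semigroup. Moreover $n\in\Gamma$, $n\equiv1\pmod6$, and \eqref{hyp} holds, because $d>\delta/6$ for all $d\in D$. As in Section \ref{cubic}, let
$$T=k[[\Gamma]],\qquad H=3\Gamma+n\N,\qquad R=k[[H]].$$

Let $f=\max(\Z\setminus\Gamma)$ and $\Omega=\{f-j\mid j\in\Z\setminus\Gamma\}$. The power series in $s$ supported in $\Omega$ form a canonical module $\omega$ of $T$, with $T\subseteq\omega\subseteq k[[s]]$ (\cite{J}).

\begin{lemma}\label{size}
Let $C=T/(s^m)$. Then $\ell(C)=100L$, $\ell(\m_C^2)<4L$, and $96L\le\rmr(T)\le100L-2$. In particular, $T$ satisfies Condition {\rm(L)}.
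\end{lemma}

\begin{proof}
Consider the $96L$ monomials $s^j$ with $204L\le j<300L$. By the above description of sums, they are minimal generators of $\m_T$. Their products with $\m_T$ lie in $s^{304L}k[[s]]\subseteq s^mT$. So they are socle elements of $C$, linearly independent modulo $\m_C^2$. This gives $\ell(\m_C^2)<4L$ and $\rmr(T)\ge96L$.

For $d\in D$ we have $m+2d\notin\Gamma$, so $(s^{m+d})^2\ne0$ in $C$. Hence the socle of $C$ is smaller than $\m_C$, and $\rmr(T)\le100L-2$.
\end{proof}

\begin{lemma}\label{two}
All Ulrich ideals of $R$ are two-generated.
\end{lemma}

\begin{proof}
The extension $T\subseteq R$ is flat, with Gorenstein closed fiber $k[y]/(y^3)$. Hence $\rmr(R)=\rmr(T)$, and $K=\omega R$ is a fractional canonical ideal of $R$ with $R\subseteq K\subseteq\overline R$. Since $R[K]\subseteq k[[s]][y]$, we have $s^{204L}k[[s]]\subseteq R:R[K]$.

Suppose that $I\in\calX_R$ and $\mu(I)>2$. By Theorem \ref{known} (3), $I$ contains the $96L$ monomials of the previous proof. They are linearly independent modulo $\m_R^2$, since $R/(y)=T/(s^n)$ and $s^n\in\m_T^2$. Together with Theorem \ref{known} (2), this gives
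$$96L\le\mu(I)\le\rmr(R)+1<100L.$$

Let $(a)$ be a reduction of $I$. Then $\ell(R/(a))=\ord_ta$ is the least order of an element of $I$, so it is at most $\ord_ts^{204L}=612L$. Being a positive element of $H$, it lies in
$$[300L,304L]\cup[600L,612L].$$
By Theorem \ref{known} (1), it is also a multiple of $\mu(I)$. But $3\mu(I)<300L$, the numbers $4\mu(I),5\mu(I),6\mu(I)$ lie in $[384L,600L)$, and $7\mu(I)\ge672L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{normal} and Lemmas \ref{size} and \ref{two}, it is enough to parametrize the admissible pairs. The condition $s^{3m}B\in T$ is automatic. The remaining conditions are
\begin{enumerate}[{\rm (a)}]
\item $X\equiv1+\xi\pmod{s^m}$, where $\xi$ is a polynomial supported in $D$;
\item $U_e=0$ for $e\in E$;
\item $X_j=0$ for $j\in m+E$;
\item $U_j=0$ for $j\in m+\Gamma$.
\end{enumerate}

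Assume (a). Modulo $s^m$, the series $U$ is a power series in $\xi$ and $\eta=\gamma s^\delta$. Its homogeneous part of degree $i\ge1$ is supported in $(0.9iL,\,1.1iL)$. Therefore only the part of degree three contributes to $U_e$ for $e\in E$. By Lemma \ref{expand} (2),
$$U_{\delta+\sigma}=-5\gamma\cdot[s^\sigma]\,(2\xi^2-6\gamma s^\delta\xi+3\gamma^2s^{2\delta})\qquad(\sigma\in\Sigma).$$
Since $\ch k\ne5$, Condition (b) is equivalent to \eqref{quad}. By Proposition \ref{exponents}, the possible pairs $(\lambda,\xi)$ are parametrized by $V(k)\times(k^\times)^{M+2}$.

Now choose the coefficients $X_j$ with $j\ge m$ in increasing order of $j$. The sets $m+E$ and $m+\Gamma$ are disjoint. For $j\in m+E$, Condition (c) determines $X_j$. For $j\in m+\Gamma$, Condition (d) determines $X_j$, by Lemma \ref{expand} (1). The other $X_j$ are free, and there are $q=|\N\setminus\Gamma|-|E|$ of them.

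This gives the required bijection, with $p=M+2$. Each coefficient of $\lambda U$ and of $B$ is a regular function of the parameters over $\Z[1/6]$, which proves the last assertion.
\end{proof}

\begin{remark}
Some extra factor in Theorem \ref{main} is unavoidable. Whether a monomial ideal is an Ulrich ideal does not depend on $k$. So if $V$ has no points over one of the allowed fields, then $k[[H]]$ never has a monomial Ulrich ideal. Over an infinite field, each of its Ulrich ideals then has an infinite orbit under the substitutions $t\mapsto ct$ $(c\in k^\times)$.
\end{remark}

The constants above are far from optimal, and the mechanism is visible in small rings.

\begin{ex}
Let $\ch k\ne2,3,5$ and $\Gamma=\langle7,8,18,19,20\rangle$, and take $n=43$. Condition (L) holds, since $C=T/(s^7)$ has $\ell(C)=7$ and $\ell(\m_C^2)=2$. The admissible pairs are described by (a)--(d) with $m=7$, $\delta=1$, $D=\{1\}$, and $E=\{3\}$. The only equation is $2\xi_1^2-6\gamma\xi_1+3\gamma^2=0$, where $\gamma\ne0$. Hence
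$$k[[t^{21},t^{24},t^{43},t^{54},t^{57},t^{60}]]$$
has a two-generated Ulrich ideal if and only if $3$ is a square in $k$.
\end{ex}

\section{The case where the semigroup is symmetric}

We keep the notation of Section \ref{encode}. To obtain a Gorenstein ring, we replace $\Gamma$ by its numerical duplication along $\Omega$, in the sense of D'Anna and Strazzanti \cite{DS}. Let $v^2=s$ and $w=16m+1$, and put
$$\Gamma'=2\Gamma\cup(2\Omega+w),\qquad T'=k[[\Gamma']]=T\oplus v^w\omega\subseteq k[[v]].$$
This is a ring, since $s^w\omega^2\subseteq s^mT$.

\begin{lemma}\label{dup}
The semigroup $\Gamma'$ is symmetric, with largest gap $2f+w$. The hypotheses of Section \ref{cubic} hold for $(\Gamma',v,2m,2n,2\delta)$ in place of $(\Gamma,s,m,n,\delta)$.
\end{lemma}

\begin{proof}
For $j\in\Z$ we have
$$2j\in\Gamma'\iff f-j\notin\Omega\iff(2f+w)-2j\notin\Gamma'.$$
As $2f+w$ is odd, this proves the first assertion.

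The ring $T'/(s^m)$ is the idealization $C\ltimes(\omega/s^m\omega)$, of length $200L$. By Lemma \ref{size}, the square of its maximal ideal has length
$$\ell(\m_C^2)+(m-\rmr(T))<8L.$$
So Condition (L) holds. The element $2n\in\Gamma'$ is prime to $3$. The elements of $\Gamma'$ below $w$ lie in $2\Gamma$, while $n$ is odd and less than $w$. Hence \eqref{hyp} for $\Gamma'$ follows from \eqref{hyp} for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor}]
Let $H'=3\Gamma'+2n\N$. A numerical semigroup is symmetric if and only if its ring is Gorenstein (\cite{K}). Thus $T'$ and $k[[H']]=T'[[y]]/(y^3-v^{2n})$ are Gorenstein, and $H'$ is symmetric. By Theorem \ref{known} (2) and Corollary \ref{normal}, the Ulrich ideals of $k[[H']]$ correspond to the admissible pairs $(\lambda,U')$ for $\Gamma'$. The series $\eta=\lambda^{-3}v^{2\delta}=\lambda^{-3}s^\delta$ is the same for $\Gamma'$ as for $\Gamma$.

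Write $U'=U+Y$, where $U\in1+sk[[s]]$ is the even part and $Y\in vk[[s]]$ is the odd part. Let $B',X'$ and $B,X$ be the series attached to $U'$ and $U$, respectively. The condition $s^{2m}U'\in T'$ means that $s^{2m}U\in T$ and $s^{2m}Y\in v^w\omega$. Assume that it holds. Since $f<3m$, we get
$$\ord_vY^2\ge2w-8m>2f+w,$$
so that $Y^2k[[v]]\subseteq T'$. The binomial series gives
$$B'\equiv B+\beta Y,\qquad X'\equiv X+\chi Y\pmod{Y^2k[[v]]},$$
where $\beta,\chi\in k[[s]]$ depend only on $(\lambda,U)$.

Separating even and odd parts, we find that $(\lambda,U')$ is admissible for $\Gamma'$ if and only if
\begin{enumerate}[{\rm (i)}]
\item $(\lambda,U)$ is admissible for $\Gamma$,
\item $s^m\chi Y$, $s^{2m}Y$, and $s^{3m}\beta Y$ lie in $v^w\omega$, and
\item $Y$ has no term $v^j$ with $j\in2m+w+2\Omega$.
\end{enumerate}
For fixed $(\lambda,U)$, Conditions (ii) and (iii) are homogeneous and linear in $Y$, and (iii) leaves only finitely many coefficients. Hence $(\lambda,U')\mapsto(\lambda,U)$ defines the required surjection.
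\end{proof}

\begin{proof}[Proof of Corollary \ref{hard}]
The construction of $H'$ from $V$ is effective, which proves (2).

For (1), we reduce from $3$-SAT. Attach to each Boolean variable two unknowns $z,\bar z$, with equations $z^2-z=0$ and $z+\bar z-1=0$. A clause then says that a product of three unknowns vanishes. With one auxiliary unknown, this is expressed by two quadratic equations. The resulting system has coefficients $\pm1$, and it is solvable in $k$ exactly when the formula is satisfiable.

For this system, the number $M$ of Lemma \ref{rows} is linear in the length of the formula. Since $|D'|\le4M+1$, the proof of Proposition \ref{exponents} runs in polynomial time and allows $L=O(M^4)$. All gaps of $H'$ are $O(L)$, so they can be listed in polynomial time.
\end{proof}

\begin{ex}
Consider only fields of characteristic other than $2,3,5$. In each of the following cases, Theorem \ref{gor} gives a symmetric semigroup $H'$ with the stated property.
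\begin{enumerate}[{\rm (1)}]
\item For $V:z^2+1=0$, the ring $\mathbb C[[H']]$ has Ulrich ideals, and $\mathbb R[[H']]$ has none.
\item For $V=\operatorname{Spec}\Z/(N)$ with $N>0$, Ulrich ideals exist exactly in the characteristics dividing $N$. For $V:Nz=1$, they exist exactly in the other characteristics.
\item For $V:z_1^N+z_2^N=1,\ z_1z_2z_3=1$, the assertion $\calX_{\Q[[H']]}=\emptyset$ is equivalent to Fermat's last theorem for the exponent $N\ge3$.
\end{enumerate}
\end{ex}

\section{The case where the semigroup is two-generated}

In this last section, $\ch k=0$ and $1\le j<n$. We write
$$R=k[[t^{2n},t^{2n+1}]]=P/(F),\qquad P=k[[x,y]],\qquad F=y^{2n}-x^{2n+1},$$
with $x=t^{2n}$ and $y=t^{2n+1}$. We shall compare Ulrich ideals of $R$ with solutions of the polynomial Pell equation. The following lemma will let us lift such solutions.

\begin{lemma}\label{forms}
Let $A,B,G\in k[x,y]$ be forms of degrees $n-j$, $n$, $2j$, with $y\nmid AB$. Suppose that $B^2-GA^2=cy^{2n}$ with $c\in k^\times$. Then $(B,A^2,AG)$ contains every form of degree greater than $2n$.
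\end{lemma}

\begin{proof}
The forms $A$ and $B$ are coprime, and $G\ne0$. Differentiation with respect to $x$ gives $2BB_x=A(2GA_x+AG_x)$. Hence $B_x=AB_1$ for a non-zero form $B_1$ of degree $j-1$, and $2BB_1=2GA_x+AG_x$. So $\Delta=\gcd(A,G)$ divides $B_1$, and $e=\deg\Delta\le j-1$.

Two coprime binary forms of degrees $d_1,d_2$ generate all forms of degree at least $d_1+d_2-1$. Thus $(\Delta,B)$ contains all forms of degree at least $n+e-1$. Applying the same fact to $A/\Delta$ and $G/\Delta$, we see that $(A,G)$ contains all homogeneous multiples of $\Delta$ of degree at least $n+j-e-1$. Therefore $(A,B,G)$ contains all forms of degree at least $n+j-1$.

A form of degree $d>2n$ can be written as $AQ_1+BQ_2$ with forms $Q_1,Q_2$. Here $\deg Q_1=d-n+j>n+j$. So $Q_1\in(A,B,G)$, and the lemma follows.
\end{proof}

\begin{thm}\label{pell}
The two conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
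\item $R$ has an Ulrich ideal $(a,b)$ with $b^2\in a^2R$, $\ord_ta=2n(n-j)$, and $\ord_tb=2n^2$.
\item There exist $A,B,G\in k[x]$ of degrees $n-j$, $n$, $2j$ such that $B^2-GA^2\in k^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
The monomials of degree $d<2n$ in $x,y$ have distinct $t$-orders. These lie in $[2nd,2nd+d]$, below the order of any monomial of higher degree. So an element of $P$ has $t$-order $2nd$ exactly when its initial form has degree $d$ and involves $x^d$.

(1) $\Rightarrow$ (2) Lift $a,b$ to $P$, and write $b^2-ga^2=\varepsilon F$. By Proposition \ref{lift} with $T=k[[x]]$, the element $\varepsilon$ is a unit. The initial forms $A,B$ of $a,b$ have degrees $n-j,n$, and $y\nmid AB$. It follows that $g\in\m_P^{2j}$. Taking the terms of degree $2n$, we get $B^2-GA^2=cy^{2n}$ with $c\ne0$. Now put $y=1$.

(2) $\Rightarrow$ (1) Homogenize, so that $B^2-GA^2=cy^{2n}$. Starting from $(a,b,g)=(A,B,G)$, we add terms of higher degree successively. Suppose that $b^2-ga^2-cF$ has initial form $Q$, of degree $d>2n$. By Lemma \ref{forms},
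$$-Q=2BB'-2AGA'-A^2G'$$
for forms $A',B',G'$ whose degrees exceed those of $A,B,G$ by $d-2n$. Adding them to $a,b,g$ increases the order of $b^2-ga^2-cF$.

In the limit we obtain $b^2-ga^2=cF$. The initial forms of $a,b$ are still $A,B$. Hence $a,b$ is a system of parameters of $P$ with the required $t$-orders, and Lemma \ref{easy} applies.
\end{proof}

The link between the Pell equation and torsion points, which we now use, goes back to Abel; see \cite{AR}. We also use Mazur's theorem \cite{Ma}: the primes which occur as orders of rational points on elliptic curves over $\Q$ are exactly $2,3,5,7$.

\begin{proof}[Proof of Theorem \ref{mazur}]
We apply Theorem \ref{pell} with $j=2$ and $k=\Q$. Suppose first that $A,B,G$ are as in Condition (2). The leading coefficient of $G$ is a square, so we may assume that $G$ is monic.

If $G$ is squarefree, then $w^2=G(x)$ defines a curve of genus one with two rational points $\infty_\pm$ at infinity. The function $B+Aw$ has constant norm and trace $2B$ of degree $n$. Its divisor is therefore $\pm n(\infty_+-\infty_-)$. The class of $\infty_+-\infty_-$ is non-zero and is killed by $n$. By Mazur's theorem, $n$ has a prime factor at most $7$.

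Suppose that $G$ is not squarefree. It is not a square, since otherwise both $B\pm A\sqrt G$ would be constant. Hence
$$G=(x-x_0)^2G_1,\qquad G_1=(x-\beta)^2-4\alpha,$$
with $x_0,\beta\in\Q$ and $\alpha\in\Q^\times$. Put $\zeta_\pm=(x-\beta\pm\sqrt{G_1})/2$, so that $\zeta_+\zeta_-=\alpha$. The element $B+(x-x_0)A\sqrt{G_1}$ is a unit of $\Q[x,\sqrt{G_1}]=\Q[\zeta_+^{\pm1}]$. Since $\deg B=n$, it is a constant multiple of $\zeta_+^n$ or of $\zeta_-^n$. Thus $(x-x_0)A$ is a non-zero constant multiple of the polynomial
$$(\zeta_+^n-\zeta_-^n)/(\zeta_+-\zeta_-).$$
At $x=x_0$, the ratio $\rho=\zeta_+/\zeta_-$ is therefore an $n$-th root of unity other than $1$. Because $\rho+\rho^{-1}+2=(x_0-\beta)^2/\alpha$ is rational, the order of $\rho$ is $2$, $3$, $4$, or $6$. So $n$ is divisible by $2$ or $3$.

Conversely, let $n$ be divisible by a prime $l\le7$. Choose an elliptic curve over $\Q$, with origin $O$, having a rational point $O'$ of order $l$. Let $x$ be a rational function on it with polar divisor $O+O'$. The function field is then $\Q(x,w)$, where $w^2=G(x)$ is a squarefree quartic. A function with divisor $n(O'-O)$ is a unit of $\Q[x,w]$. It can thus be written as $B+Aw$ with $A,B\in\Q[x]$ and $B^2-GA^2\in\Q^\times$. Comparing poles gives $\deg B=n$, and then $\deg A=n-2$. So Condition (2) of Theorem \ref{pell} holds.
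\end{proof}

\begin{ex}
The ring $\Q[[t^{22},t^{23}]]$ has no Ulrich ideal $(a,b)$ with $b^2\in(a^2)$, $\ord_ta=198$, and $\ord_tb=242$. The ring $\mathbb C[[t^{22},t^{23}]]$ has one, by the last paragraph of the above proof applied to a complex elliptic curve and a point of order $11$.
\end{ex}

\begin{thebibliography}{GOTWY}

\bibitem[AR]{AR} W. W. Adams and M. J. Razar, {\em Multiples of points on elliptic curves and continued fractions}, Proc. London Math. Soc. (3) {\bf 41} (1980), 481--498.

\bibitem[BB]{BB} M. Bhargava and A. Burungale, {\em A Diophantine definition of $\Z$ in $\Q$}, preprint, arXiv:2611.16130.

\bibitem[DS]{DS} M. D'Anna and F. Strazzanti, {\em The numerical duplication of a numerical semigroup}, Semigroup Forum {\bf 87} (2013), 149--160.

\bibitem[EG]{EG} N. Endo and S. Goto, {\em Ulrich ideals in numerical semigroup rings of small multiplicity}, arXiv:2111.00498.

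\bibitem[EGIM]{EGIM} N. Endo, S. Goto, S.-i. Iai, and N. Matsuoka, {\em Ulrich ideals in the ring $k[[t^5,t^{11}]]$}, arXiv:2111.01085.

\bibitem[GP]{GP} V. N. Gasharov and I. V. Peeva, {\em Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. {\bf 320} (1990), 569--580.

\bibitem[GIK]{GIK} S. Goto, R. Isobe, and S. Kumashiro, {\em The structure of chains of Ulrich ideals in Cohen-Macaulay local rings of dimension one}, Acta Math. Vietnam. {\bf 44} (2019), 65--82.

\bibitem[GOTWY]{GOTWY} S. Goto, K. Ozeki, R. Takahashi, K.-i. Watanabe, and K.-i. Yoshida, {\em Ulrich ideals and modules}, Math. Proc. Cambridge Philos. Soc. {\bf 156} (2014), 137--166.

\bibitem[GTT]{GTT} S. Goto, R. Takahashi, and N. Taniguchi, {\em Ulrich ideals and almost Gorenstein rings}, Proc. Amer. Math. Soc. {\bf 144} (2016), 2811--2823.

\bibitem[I]{I} R. Isobe, {\em The structure of Ulrich ideals in hypersurfaces}, arXiv:1905.02048.

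\bibitem[J]{J} J. J\"ager, {\em L\"angenberechnung und kanonische Ideale in eindimensionalen Ringen}, Arch. Math. {\bf 29} (1977), 504--512.

\bibitem[K]{K} E. Kunz, {\em The value-semigroup of a one-dimensional Gorenstein ring}, Proc. Amer. Math. Soc. {\bf 25} (1970), 748--751.

\bibitem[L]{L} J. Lipman, {\em Stable ideals and Arf rings}, Amer. J. Math. {\bf 93} (1971), 649--685.

\bibitem[Ma]{Ma} B. Mazur, {\em Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 47} (1977), 33--186.

\bibitem[Mn]{Mn} N. E. Mn\"ev, {\em The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. {\bf 1346}, Springer, 1988, 527--543.

\bibitem[O]{O} OpenAI, {\em Hilbert's tenth problem over the rational numbers}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[V]{V} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. {\bf 164} (2006), 569--590.

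\end{thebibliography}

\end{document}
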